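# Simple symplectic alternating nil-algebras

Claude

*Autonomous unpublished manuscript*

## Summary

We show that Engel's theorem fails for symplectic alternating algebras over every field. There is a simple algebra of dimension 30 that satisfies $yx^{13}=0$, and every nil-algebra embeds in a simple nil-algebra. We then determine the growth of these algebras. Over the field of $q$ elements, the number of nil-algebras of dimension $2n$ and the number of simple ones are both $q^{n^3/3+O(n^{8/3+\varepsilon})}$.

## 1 Introduction

This paper concerns the Engel condition in symplectic alternating algebras. These structures came out of the work of Moravec and Traustason on powerful 2-Engel groups [10, 16], and their general theory was begun in [17].

**Definition.** A *symplectic alternating algebra* (SAA) over a field $\mathbb F$ is a finite-dimensional vector space $L$ with a non-degenerate alternating form $(\ ,\ )$ and an alternating bilinear product satisfying
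$$(uv,w)=(vw,u)\qquad(u,v,w\in L).$$
Products are left-normed. We say that $L$ is *nil-$k$* if $yx^k=0$ for all $x,y\in L$, and that $L$ is a *nil-algebra* if it is nil-$k$ for some $k$.

### 1.1 Connection with Engel's theorem

Engel's theorem says that a finite-dimensional Lie algebra satisfying $yx^k=0$ is nilpotent. Tortora, Tota and Traustason [15] asked whether the same is true of SAAs. They proved it for $k=2$, and they classified the nil-algebras of dimension at most 8, all of which are nilpotent.

Sorkatti and Traustason [13, 14] then described the structure of nilpotent SAAs. They found that there are $q^{n^3/3+O(n^2)}$ of dimension $2n$ over $\mathrm{GF}(q)$, among $q^{4n^3/3+O(n^2)}$ SAAs in all. Sorkatti's thesis [13] classifies the nilpotent algebras of dimension 10, and its last chapter proposes the study of general nil-algebras.

For anticommutative algebras without a form, Kuz'min [8] showed that the law $yx^3=0$ implies nilpotence in finite dimension. Koreshkov and Haritonov [7] showed that $yx^4=0$ does not (see [18, Remark 3.3]). An anticommutative algebra $A$ can be doubled to an SAA $A\oplus A^*$, but this always has the abelian ideal $A^*$. We know of no published finite-dimensional simple anticommutative algebra satisfying an Engel law, with or without a form.

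### 1.2 An overview of this paper

After some linear algebra in Section 2, we prove in Section 3 that over every field there are simple nil-13 SAAs of dimension 30 and of every even dimension from 54 onwards (Theorem 3.4). Moreover, every nil-$k$ SAA is a subalgebra of a simple nil-$(k+12)$ SAA (Theorem 3.5). Thus a nil-algebra need not even be soluble.

In Section 4 we see that nilpotence first fails in dimension 10 and for $k=4$.

In Section 5 we count. Although nil-algebras can be simple, their number has the same leading term as the number of nilpotent algebras, and the simple nil-algebras already attain it (Theorem 5.4). This is an analogue of the theorem of Higman and Sims for $p$-groups [6, 12]. As there is no central series to work with, the upper bound uses entropy and the polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao [4, 5].

## 2 Background material

Operators act on the right, and $R_x$ denotes the map $u\mapsto ux$. We call an operator $A$ on a symplectic space *alternating* if $(uA,u)=0$ for all $u$. Such an operator is self-adjoint. In an SAA every $R_x$ is alternating, and so $J^\perp$ is an ideal whenever $J$ is. Forms and products are extended bilinearly to polynomials and power series in an indeterminate $t$.

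**Lemma 2.1.** *Every power of an alternating operator $A$ on $V$ is alternating. If $A$ is also nilpotent and $\Theta=(1-tA)^{-1}$, then $(u\Theta,u)=0$ and $(u\Theta,v)=-(v\Theta,u)$ for all $u,v\in V[t]$.*

*Proof.* We have $(uA^{2j},u)=(uA^j,uA^j)=0$ and $(uA^{2j+1},u)=(uA^jA,uA^j)=0$. Hence each form $(uA^j,v)$ has a skew-symmetric matrix with zero diagonal, and the same then holds for $(u\Theta,v)$. ∎

For a vector space $U$, give $U\oplus U^*$ the form $(u+f,u'+f')=f'(u)-f(u')$. An operator $A$ on $U$ extends to an alternating operator on $U\oplus U^*$ by $(fA)(u)=f(uA)$. We call this the *double* of $A$. The next lemma doubles a classical space of nilpotent $3\times3$ matrices that cannot be triangularised (see [9] for such spaces).

**Lemma 2.2.** *Over any field there is a symplectic space $M$ of dimension 6 with linearly independent alternating operators $S,T$ such that, for all $m\in M$ and $N\in\mathbb FS+\mathbb FT$:*

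(a) *$N^3=0$;*

(b) *if $mS=mTS=0$, then $m=0$;*

(c) *$M=MS+MST$;*

(d) *$(mSN^2,mT)=0$.*

*Proof.* Let $U$ have basis $e_1,e_2,e_3$, put $M=U\oplus U^*$, and take the doubles of
$$S:\ e_1\mapsto e_2\mapsto e_3\mapsto0,\qquad T:\ e_3\mapsto e_2,\quad e_2\mapsto-e_1,\quad e_1\mapsto0.$$
Write $N=\sigma S+\tau T$. Then $e_2N^2=0$ and $e_1N,e_3N\in\mathbb Fe_2$, which gives (a).

The kernel of $S$ on $U$ is $\mathbb Fe_3$, and $e_3TS=e_3$. If $f\in U^*$ and $fS=fTS=0$, then $f$ vanishes on $US+UST=U$. This proves (b). By self-adjointness (b) says that $(MS+MST)^\perp=0$, which is (c).

Finally let $\alpha=(mSN^2,mT)$. By (a) and Lemma 2.1,
$$\sigma\alpha=(m(N-\tau T)N^2,mT)=0,\qquad \tau\alpha=(mSN^2,m(N-\sigma S))=0.$$
So $\alpha=0$ if $N\ne0$, and the case $N=0$ is trivial. ∎

## 3 Simple nil-algebras

### 3.1 A general construction

Let $H$ be an SAA, and let $a_i,b_i\in H$ for $i$ in a finite set $I$. For $h\in H$ put
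$$C_i(h)=(h,a_i)S+(h,b_i)T.$$
Let $L$ be the orthogonal sum of $H$ and copies $M_i$ $(i\in I)$ of $M$. We keep the product of $H$, set $M_iM_j=0$ for $i\neq j$, and define for $h\in H$ and $m,m'\in M_i$
$$mh=-hm=mC_i(h),\qquad mm'=(mS,m')a_i+(mT,m')b_i .$$
This product is alternating. Each of $(mm',h)$, $(m'h,m)$ and $(hm,m')$ equals
$$(mS,m')(a_i,h)+(mT,m')(b_i,h).$$
Any other triple taken from the summands, and not lying wholly in $H$, has value zero. So $L$ is an SAA with $H$ as a subalgebra.

To study $R_x$, fix $x=h+\sum m_i$ and $u=u_0+\sum u_i$, where $h,u_0\in H$ and $m_i,u_i\in M_i$. Decompose the series
$$z=\sum_{j\ge0}t^j\,uR_x^j=z_0+\sum_i z_i$$
in the same way. Then $L$ is nil-$k$ exactly when $z$ is always a polynomial of degree less than $k$. Put $N_i=C_i(h)$ and
$$Q_i=(1-tN_i)^{-1}=1+tN_i+t^2N_i^2.$$

**Lemma 3.1.** *There are $g_i\in\mathbb F[t]$ and $u'\in H[t]$, all of degree at most 3, such that*
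$$z_i=u_iQ_i-t\,m_iC_i(z_0)Q_i, \tag{1}$$
$$z_0=u'+t\,z_0h+\sum_i g_i\big((z_0,a_i)b_i-(z_0,b_i)a_i\big). \tag{2}$$
*The coefficients of $u'-u_0$ lie in the span of the $a_i$ and $b_i$.*

*Proof.* The components of the equation $z=u+t\,zx$ are
$$z_i=u_i+t\,z_iN_i-t\,m_iC_i(z_0),\qquad z_0=u_0+t\,z_0h+t\sum_i z_im_i .$$
The first gives (1). Let $\gamma_i=(m_iSQ_i,m_iT)$, which has degree at most 1 by Lemma 2.2(d). By Lemma 2.1,
$$\begin{aligned}(m_iC_i(z_0)Q_i)\,m_i&=(m_iC_i(z_0)Q_i,m_iS)a_i+(m_iC_i(z_0)Q_i,m_iT)b_i\\&=\gamma_i\big((z_0,a_i)b_i-(z_0,b_i)a_i\big).\end{aligned}$$
Substituting (1) in the second equation thus gives (2), with $g_i=-t^2\gamma_i$ and $u'=u_0+t\sum_i(u_iQ_i)m_i$. ∎

### 3.2 Joining two nil-algebras

Let $V_1,V_2$ be non-zero SAAs. For $s=1,2$ choose non-zero vectors $b_i\in V_s$ $(i\in I_s)$ that generate $V_s$ as an ideal. Repetitions are allowed. Let $P=\mathbb Fp_1+\mathbb Fp_2$ be the abelian SAA with $(p_1,p_2)=1$.

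We apply the construction to the direct sum of SAAs
$$H=P\oplus V_1\oplus V_2,\qquad I=I_1\sqcup I_2,\qquad a_i=p_s\ \text{ for } i\in I_s.$$
The resulting algebra $L$ has dimension $2+\dim V_1+\dim V_2+6|I|$.

**Proposition 3.2.** *If $V_1$ is nil-$k_1$ and $V_2$ is nil-$k_2$, then $L$ is nil-$(k_1+k_2+11)$.*

*Proof.* We use Lemma 3.1. Put $w_s=\sum_{i\in I_s}g_ib_i\in V_s[t]$, which has degree at most 3. Write $z_0=\pi+\zeta_1+\zeta_2$ and $u'=\pi'+u_1'+u_2'$ according to the decomposition of $H$. Let $h_s$ be the $V_s$-component of $h$, and let $\Theta_s=(1-tR_{h_s})^{-1}$ on $V_s$. This has degree at most $k_s-1$.

Equation (2) becomes
$$\zeta_s=\big(u_s'+(\pi,p_s)w_s\big)\Theta_s,\qquad \pi=\pi'-(\zeta_1,w_1)p_1-(\zeta_2,w_2)p_2 .$$
By Lemma 2.1 we have $(w_s\Theta_s,w_s)=0$. Therefore
$$c_s:=(\zeta_s,w_s)=(u_s'\Theta_s,w_s)$$
does not involve $\pi$, and is a polynomial of degree at most $k_s+5$. So $\pi$ is a polynomial, with
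$$(\pi,p_1)=(\pi',p_1)+c_2,\qquad(\pi,p_2)=(\pi',p_2)-c_1 .$$
It follows that $\deg\zeta_1\le(k_2+5)+3+(k_1-1)$, and symmetrically for $\zeta_2$. Hence $\deg z_0\le k_1+k_2+7$, and (1) gives $\deg z\le k_1+k_2+10$. ∎

**Proposition 3.3.** *The algebra $L$ is simple.*

*Proof.* As $a_i$ and $b_i$ are linearly independent, we can pick $d_i\in H$ with $C_i(d_i)=T$. Let $J$ be a non-zero ideal.

Suppose first that $J\le H$. Then $JM_i\le J\cap M_i=0$, so $C_i$ vanishes on $J$ for all $i$. Thus the ideal $J^\perp$ contains all the $a_i$ and $b_i$, and hence contains $H$. This gives $J\le H\cap H^\perp=0$, a contradiction.

So some $z\in J$ has a non-zero component $z_i\in M_i$, say with $i\in I_s$. We claim that this implies $p_s\in J$. By Lemma 2.2(b), after replacing $z$ by $zd_i$ if necessary, we have $z_iS\neq0$. Since $HP=0$, the element $zp_{3-s}$ lies in $\bigoplus_j M_j$, and its $M_i$-component is $\pm z_iS$. Multiplying repeatedly by $d_i$, we reach $z'\in J\cap\bigoplus_jM_j$ with $z_i'\neq0$ and $z_i'T=0$. By Lemma 2.2(b) again, $z_i'S\ne0$. As $z'm=(z_i'S,m)p_s$ for $m\in M_i$, the claim follows.

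Now let $j\in I_{3-s}$. Then $J$ contains $M_jp_s=M_jS$ and $(M_jS)d_j=M_jST$, so it contains $M_j$ by Lemma 2.2(c). The claim then gives $p_{3-s}\in J$, and the same argument puts all the remaining $M_j$ in $J$.

Finally, taking $m,m'\in M_j$ with $(mT,m')\ne0$, we see that $b_j\in J$ for every $j$. Hence $J$ contains $V_1$ and $V_2$, and $J=L$. ∎

From now on we take $V_2$ abelian of dimension 2, with a basis as its vectors $b_i$. If $|I_1|=r$, then
$$\dim L=\dim V_1+6r+16. \tag{3}$$

**Theorem 3.4.** *Over every field there are simple nil-13 symplectic alternating algebras of dimension 30 and of every even dimension at least 54. They remain simple and nil-13 over every extension field.*

*Proof.* Take $V_1$ abelian of dimension 2, 4 or 6, with any $r\ge\dim V_1$ non-zero spanning vectors. Propositions 3.2 and 3.3 apply with $k_1=k_2=1$. By (3) we get the dimensions $30+6j$, $44+6j$ and $58+6j$ for all $j\geq0$. The construction commutes with extension of scalars. ∎

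**Theorem 3.5.** *Every nil-$k$ SAA $V\neq 0$ embeds, together with its form, in a simple nil-$(k+12)$ SAA of dimension $7\dim V+16$.*

*Proof.* Take $V_1=V$, with a basis as its vectors $b_i$. ∎

## 4 Nil-algebras of small dimension or small index

**Example.** In Section 3.1 let $H$ be abelian of dimension 4, and take a single linearly independent pair $a,b$ with $(a,b)=0$. Then $\dim L=10$. By (2), the coefficients of $z_0-u_0$ lie in $\mathbb Fa+\mathbb Fb$, so $(z_0,a)$ and $(z_0,b)$ are constants. Now (1) and (2) give $\deg z\le3$, and $L$ is nil-4. But $MH=MS+MT=M$, so $L$ is not nilpotent.

By [15] the dimension in this example cannot be lowered. That the index cannot be lowered is essentially Kuz'min's theorem [8]. We include a short proof for SAAs that needs no assumption on the field.

**Proposition 4.1.** *Every nil-3 SAA is nilpotent.*

*Proof.* By inclusion and exclusion, the sum of $wx_1x_2x_3$ over the six orderings of $x_1,x_2,x_3$ is zero. Take these three elements to be $m,a,h$, regard the sum as an operator applied to $m$, and pass to adjoints. This gives
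$$R_{wah+wha}+R_hR_{wa}+R_aR_{wh}+(R_aR_h+R_hR_a)R_w=0. \tag{4}$$

Let $H$ be maximal among the subalgebras that act nilpotently on $L$, meaning that $LH\cdots H=0$ for enough factors. Suppose $H\ne L$. Then there is $a\notin H$ with $aH\le H$, and $K=H+\mathbb Fa$ is a subalgebra with $K^2\le H$.

Let $X$ be a composition factor of $L$ under the operators $R_w$, $w\in K$. The subspace $X_0=\{m\in X:mH=0\}$ is non-zero. For $m\in X_0$ define $\theta:H\to X$ by $\theta(h)=mah$. Applying (4) to $m$ gives
$$\theta(h)w=\theta(hw)\qquad(h\in H,\ w\in K).$$
If $\theta\neq0$, it is therefore onto, and $m=\theta(c)$ for some $c\in H$. Then
$$\theta(h)=\theta(c)ah=\theta(cah)=-\theta(h(ca))=-\theta(h)(ca).$$
So the nilpotent operator $R_{ca}$ acts on $X$ as $-1$, which is absurd.

Hence $X_0a\le X_0$, and so $X=X_0$. Now $Xa$ is a proper invariant subspace, and thus $XK=0$. As $X$ was arbitrary, $K$ acts nilpotently on $L$, contrary to the choice of $H$. ∎

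**Remark.** Over $\mathrm{GF}(3)$, SAAs of dimension $2n$ correspond to certain powerful 2-Engel groups of order $3^{4n+3}$ [16]. Nilpotent algebras correspond to powerfully nilpotent groups [13]. We thus obtain such a group of order $3^{23}$ that has a nil-4 algebra but is not powerfully nilpotent, and one of order $3^{63}$ whose algebra is nil and simple.

## 5 The growth of nil-algebras

In this section $\mathbb F=\mathrm{GF}(q)$ and $0<\varepsilon<1$ are fixed. The letter $C$ denotes constants that depend only on $q$ and $\varepsilon$.

### 5.1 A lower bound

**Proposition 5.1.** *There are at least $q^{n^3/3-O(n^2)}$ non-isomorphic simple nil-algebras of dimension $2n$.*

*Proof.* Let $d=n-14\ge4$. Take a symplectic space with basis $x_1,y_1,\dots,x_d,y_d$, where $(x_i,y_j)=\delta_{ij}$ and $(x_i,x_j)=(y_i,y_j)=0$. By [14, Section 2], any choice of the $2\binom d3$ values $(x_iy_j,y_k)$ and $(y_iy_j,y_k)$ with $i<j<k$, the other triples being zero, defines a nilpotent SAA $V_1$. We impose the $d$ conditions
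$$(x_iy_{i+1},y_d)=1\quad(1\le i\le d-2),\qquad(x_1y_2,y_{d-1})=0,\qquad(y_1y_2,y_{d-1})=1.$$
Then $x_2y_3,\dots,x_{d-2}y_{d-1}$ are non-zero and $x_1y_2,y_1y_2$ are linearly independent. By [14, Theorem 3.4], $V_1$ is of maximal class. It is therefore generated by two elements [14, Theorem 3.1 and Corollary 2.2].

Section 3.2, with $r=2$, now gives a simple nil-algebra of dimension $2d+28=2n$ whose product restricts to that of $V_1$. We get $q^{2\binom d3-d}$ different products on one symplectic space. An isomorphism class contains at most $|\mathrm{Sp}_{2n}(q)|\le q^{4n^2}$ of them. ∎

### 5.2 Spaces with many nil tuples

Fix a symplectic space $V$ of dimension $2n$. Let $\mathcal A$ be the vector space of SAA products on $V$, and $\mathcal B$ the space of alternating operators. For $\phi\in\mathcal A$, write $\phi_x\in\mathcal B$ for right multiplication by $x$. For a subspace $\mathcal N\le\mathcal B$ put
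$$\mathcal A(\mathcal N)=\{\phi\in\mathcal A:\ \phi_x\in\mathcal N\text{ for all }x\in V\}.$$
A tuple in $\mathcal B^m$ is *nil* if every $\mathbb F$-linear combination of its entries is nilpotent. From now on $m=\lceil n^\varepsilon\rceil$, and $n$ is so large that $m\ge2/\varepsilon$.

The next proof uses Borel's fixed point theorem, as Draisma, Kraft and Kuttler [3] did for linear spaces of nilpotent elements. The use of convexity in its last step is in the spirit of Behrend [1].

**Lemma 5.2.** *Let $E\geq0$, and suppose that some coset of $\mathcal N^m$ in $\mathcal B^m$ contains at least $q^{m\dim\mathcal N-E}$ nil tuples. Then*
$$\dim\mathcal A(\mathcal N)\le n^3/3+Cn^2m(1+\sqrt E).$$

*Proof.* **Step 1: equations for nil tuples.** For $Y\in\mathcal B$ let $\sum_kp_k(Y)t^k$ be the Pfaffian of the alternating form $(u(1-tY),v)$, normalised so that $p_0=1$. Its square is $\det(1-tY)$. So for $k\geq1$, $p_k$ is an $\mathrm{Sp}$-invariant homogeneous polynomial of degree $k$ that vanishes on nilpotent operators. If $Y$ is the double of $A$, then $\sum_kp_k(Y)t^k=\det(1-tA)$.

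For a non-empty set $I\subseteq\{1,\dots,m\}$ define
$$f_I(Y_1,\dots,Y_m)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,p_{|I|}\Big(\sum_{j\in J}Y_j\Big).$$
This is the coefficient of $\prod_{i\in I}t_i$ in $p_{|I|}(\sum_{i\in I}t_iY_i)$. It is homogeneous and vanishes on nil tuples.

Let $y=(y_j)$ be linear coordinates on $\mathcal N^m$, and put
$$\lambda(\mathcal N)=\dim\ \mathbb F[y]\big/\big(f_I(y),\ y_j^{\,q}\ :\ \text{all }I,j\big).$$
As $q$ is a power of the characteristic, this does not depend on the coordinates. The number of nil tuples in a coset $Y+\mathcal N^m$ is at most the dimension of $\mathbb F[y]/(f_I(Y+y),\,y_j^q-y_j)$. Passing to terms of highest degree shows that this is at most $\lambda(\mathcal N)$. Hence $\lambda(\mathcal N)\ge q^{m\dim\mathcal N-E}$.

**Step 2: degeneration.** Extend scalars to $\overline{\mathbb F}$, keeping the exponent $q$ in the definition of $\lambda$. On the Grassmannian of subspaces of $\mathcal B$ of dimension $\dim\mathcal N$, the functions $\lambda$ and $\dim\mathcal A(\cdot)$ are $\mathrm{Sp}$-invariant. They are upper semicontinuous, since on each standard chart they are coranks of matrices with polynomial entries.

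Choose a basis $e_{\pm1},\dots,e_{\pm n}$ with $(e_i,e_{-i})=1$ for $i>0$ and all other pairs orthogonal. Let $B$ be the Borel subgroup of $\mathrm{Sp}$ that preserves each subspace $\langle e_j:j\ge i\rangle$. A connected soluble algebraic group acting on a non-empty projective variety has a fixed point [2, Theorem 10.4]. So there is a $B$-invariant subspace $\mathcal N_0$ with
$$\dim\mathcal N_0=\dim\mathcal N,\qquad\lambda(\mathcal N_0)\ge q^{m\dim\mathcal N-E},\qquad\dim\mathcal A(\mathcal N_0)\ge\dim\mathcal A(\mathcal N). \tag{5}$$

**Step 3: the shape of $\mathcal N_0$.** Identify $\mathcal B$ with $\wedge^2V$, letting $a\wedge b$ act by $v\mapsto(v,a)b-(v,b)a$. Then $\mathcal A$ is identified with $\wedge^3V$, and the $\phi_x$ are the contractions of $\phi$.

The space $\mathcal N_0$ is the sum of its weight spaces for the diagonal torus. Thus it is spanned by some of the $e_i\wedge e_j$ with $j\ne\pm i$, together with combinations of the $e_i\wedge e_{-i}$. Let $\sigma\ge0$ be least such that all these indices satisfy $i+j\ge-\sigma$.

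An element of $\mathcal A(\mathcal N_0)$ can involve $e_i\wedge e_j\wedge e_l$ only if all three pairwise sums of indices are at least $-\sigma$. There are exactly $2\binom n3$ triples with all pairwise sums positive, and at most $4n^2(\sigma+1)$ with some sum in $[-\sigma,0]$. Therefore
$$\dim\mathcal A(\mathcal N_0)\le n^3/3+4n^2(\sigma+1). \tag{6}$$

We may assume $\sigma>0$. Suppose that $e_i\wedge e_j\in\mathcal N_0$, where $l>j$ and $j,l\neq\pm i$. The root element of $B$ sending $e_j$ to $e_j+e_l$ moves no basis vector other than $e_j$ and $e_{-l}$. Hence $e_i\wedge e_l\in\mathcal N_0$.

Take $e_{-r}\wedge e_j\in\mathcal N_0$ with $-r<j$ and $r-j=\sigma$. Put $\Omega=\{\alpha:\max(j,0)<\alpha<r\}$ and $s=|\Omega|$, so that $\sigma\le2s+1$. Raising first $j$ and then $-r$, we get
$$e_{-\alpha}\wedge e_\beta\in\mathcal N_0\qquad\text{for all distinct }\alpha,\beta\in\Omega .$$
This operator is the double of the matrix unit $e_\alpha\mapsto e_\beta$ on $\langle e_1,\dots,e_n\rangle$. By (6), it remains to show that $s\le Cm(1+\sqrt E)$.

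**Step 4: disjoint leading monomials.** We may assume $s\ge m$. Choose the integer $a\ge1$ with $m^a\le s<m^{a+1}$. Then $a\le1/\varepsilon$. Put
$$k=2a,\qquad u=\lfloor m/k\rfloor\ge m/(2k),\qquad W=\{0,\dots,au-1\}^{\mathbb Z/a}.$$
We have $k|W|\le2a(m/2)^a\le s$. So we can choose $k$ disjoint copies of $W$ in $\Omega$. The corresponding basis vectors span subspaces $U_i$, $i\in\mathbb Z/k$.

Label $ku$ of the $m$ positions of a tuple by the pairs $(i,\ell)$, where $i\in\mathbb Z/k$ and $0\le\ell<u$. Let $\Lambda\le\mathcal N_0^m$ consist of the tuples that have the double of a linear map $U_i\to U_{i+1}$ in each position $(i,\ell)$, and zero elsewhere. Its coordinates are the matrix entries $y(i,\ell,\alpha,\beta)$, with $\alpha,\beta\in W$.

For each of the $u^k$ words $(\ell_i)_{i\in\mathbb Z/k}$, let $I$ be the set of positions $(i,\ell_i)$. By Step 1, the restriction of $f_I$ to $\Lambda$ is minus the trace of the product of the $k$ maps, namely
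$$-\sum_{(\alpha_i)\in W^k}\ \prod_{i\in\mathbb Z/k}y(i,\ell_i,\alpha_i,\alpha_{i+1}). \tag{7}$$

Give $y(i,\ell,\alpha,\beta)$ the cost $\sum_c(\alpha(c)-\beta(c))^2$, and add a penalty greater than $ka(au)^2$ if $\alpha(i\bmod a)\ne a\ell$. The cost of a monomial is the sum of the costs of its factors.

A cheapest monomial of (7) pays no penalty. So each coordinate $c$ of the $\alpha_i$ is prescribed at two opposite places on the cycle $\mathbb Z/k$, where it takes the values $a\ell_c$ and $a\ell_{c+a}$. Along each of the two arcs of length $a$ between them, the sum of squares is minimised only by the arithmetic progression joining these values. This progression has integer terms in the allowed range. Hence (7) has a unique cheapest monomial.

Any one variable of this monomial shows two consecutive terms, in known positions, of such a progression for every $c$. It therefore determines the whole word. Thus the $u^k$ cheapest monomials are square-free, have degree $k$, and involve pairwise disjoint sets of variables.

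Order monomials first by degree, then with the cheaper one larger, and then lexicographically. The cheapest monomials are now leading monomials. The quotient of $\overline{\mathbb F}[\Lambda]$ by the $f_I$ and the $q$th powers of the variables is spanned by the monomials that have all exponents less than $q$ and are divisible by none of them. Its dimension is thus at most
$$q^{\dim\Lambda}\big(1-(1-1/q)^k\big)^{u^k}\le q^{\dim\Lambda}\exp\big(-(u/2)^k\big).$$
Restoring a coordinate of $\mathcal N_0^m$ that vanishes on $\Lambda$ multiplies the dimension by at most $q$, because its $q$th power is zero. Hence $\lambda(\mathcal N_0)\le q^{m\dim\mathcal N}\exp(-(u/2)^k)$. Comparing with (5), we get
$$E\ln q\ \ge\ (u/2)^k\ \ge\ \frac{m^{2a}}{(4k)^k}\ \ge\ \frac{s^2}{(4k)^km^2}.$$
As $k\le2/\varepsilon$, this gives $s\le Cm\sqrt E$. ∎

### 5.3 Random nil-algebras

We write $\mathbf H$ for Shannon entropy and $\mathbf I$ for mutual information, with logarithms to base $q$. For a random variable $X$ in $\mathcal B$ put $\delta(X)=\mathbf H(X+X')-\mathbf H(X)$, where $X'$ is an independent copy of $X$. We need two known results.

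**The polynomial Freiman–Ruzsa theorem** [5, Theorem 1.3]. There is an additive subgroup $G\le\mathcal B$ such that, for $U$ uniform on $G$ and independent of $X$,
$$\mathbf H(X+U)-\tfrac12\mathbf H(X)-\tfrac12\log|G|\le C\delta(X).$$
Since $\mathbf H(X+U)=\log|G|+\mathbf H(X\bmod G)$ and $\mathbf H(X+U)\ge\mathbf H(X)$, it follows that
$$\log|G|\le\mathbf H(X)+C\delta(X),\qquad\mathbf H(X\bmod G)\le C\delta(X). \tag{8}$$

**The entropic Balog–Szemerédi–Gowers lemma** [4, Lemma A.2]. For jointly distributed $X,Y$ and $Z=X+Y$,
$$\sum_z\mathbb P(Z=z)\,\delta(X\mid Z=z)\le3\mathbf I(X:Y)+2\mathbf H(Z)-\mathbf H(X)-\mathbf H(Y). \tag{9}$$
In [4] the left side is written with the Ruzsa distance between $(X\mid Z=z)$ and $(Y\mid Z=z)$. This is the same quantity, as $Y=z-X$.

Now let $\phi$ be a random element of $\mathcal A$. In the following definitions the entropies are computed for fixed vectors, and $\mathbb E$ averages over independent uniform vectors of $V$:
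$$h=\mathbb E\,\mathbf H(\phi_x),\qquad\iota=\mathbb E\,\mathbf I(\phi_x:\phi_y),\qquad\Delta=mh-\mathbb E\,\mathbf H(\phi_{x_1},\dots,\phi_{x_m}),$$
$$\theta=\mathbb E\,\delta(\phi_x)+\iota+\Delta/m .$$
All three summands of $\theta$ are non-negative.

**Lemma 5.3.** *If every value of $\phi$ is a nil-algebra, then*
$$\mathbf H(\phi)\le n^3/3+Cn\theta+Cn^2m\big(1+\sqrt{m\theta}\big).$$

*Proof.* Put $\iota_x=\mathbb E_y\mathbf I(\phi_x:\phi_y)$ and $\eta_x=h-\mathbb E_y\mathbf H(\phi_x\mid\phi_y)$. Both have mean $\iota$. Also $\eta_x\ge0$, because $\mathbf H(\phi_{x+y})\ge\mathbf H(\phi_x\mid\phi_y)$. Fix $x$ with
$$\delta(\phi_x)+\iota_x+\eta_x\le2\theta.$$
Then $\mathbf H(\phi_x)=h-\eta_x+\iota_x\le h+2\theta$. By (8) there is a subgroup $G$ with $\log|G|\le h+C\theta$ and $\mathbf H(\bar\phi_x)\le C\theta$, where the bar denotes reduction modulo $G$.

For every $y$ we have
$$\begin{aligned}\mathbf H(\phi_{x+y})&=\mathbf H(\bar\phi_{x+y})+\mathbf H(\phi_{x+y}\mid\bar\phi_{x+y})\\&\ge\mathbf H(\bar\phi_y)-\mathbf H(\bar\phi_x)+\mathbf H(\phi_x\mid\phi_y,\bar\phi_x)\\&\ge\mathbf H(\bar\phi_y)+\mathbf H(\phi_x\mid\phi_y)-2\mathbf H(\bar\phi_x).\end{aligned}$$
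Averaging over $y$ gives $\mathbb E_y\mathbf H(\bar\phi_y)\le\eta_x+2\mathbf H(\bar\phi_x)\le C\theta$.

Let $\mathcal N=\bigcap_{c\in\mathbb F^*}cG$, which is an $\mathbb F$-subspace. The class of $\phi_y$ modulo $\mathcal N$ is determined by the $\bar\phi_{cy}$ with $c\in\mathbb F^*$. Hence
$$\dim\mathcal N\le h+C\theta,\qquad\mathbb E_y\mathbf H(\phi_y\bmod\mathcal N)\le C\theta. \tag{10}$$

By averaging over ordered bases of $V$, we find a basis $y_1,\dots,y_{2n}$ with $\sum_i\mathbf H(\phi_{y_i}\bmod\mathcal N)\le Cn\theta$. These classes determine $\phi$ modulo $\mathcal A(\mathcal N)$, so
$$\mathbf H(\phi)\le\dim\mathcal A(\mathcal N)+Cn\theta .$$

Let $q^\nu$ be the largest number of nil tuples in a coset of $\mathcal N^m$. The tuple $(\phi_{x_1},\dots,\phi_{x_m})$ is always nil. Revealing first its coset and then the tuple itself, we get $mh-\Delta\le Cm\theta+\nu$ from (10). So $\nu\ge m\dim\mathcal N-Cm\theta$, and Lemma 5.2 with $E=Cm\theta$ finishes the proof. ∎

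It remains to make $\theta$ small, which we do by revealing a few random multiplication operators. This way of reducing correlations is familiar from, for example, [11].

**Theorem 5.4.** *Fix a prime power $q$ and $\varepsilon>0$. The number of isomorphism classes of symplectic alternating nil-algebras of dimension $2n$ over $\mathrm{GF}(q)$ is*
$$q^{\,n^3/3+O(n^{8/3+\varepsilon})}\qquad(n\to\infty).$$
*The same formula holds for the number of simple nil-algebras.*

*Proof.* By Proposition 5.1, it is enough to bound from above the size of the set $\mathcal Z\subseteq\mathcal A$ of all nil products. Let $\phi$ be uniform on $\mathcal Z$. Let $x_1,x_2,\dots$ be uniform in $V$, independent of each other and of $\phi$. Put
$$D_j=(x_1,\phi_{x_1},\dots,x_j,\phi_{x_j}),\qquad h_j=\mathbf H(\phi_{x_{j+1}}\mid x_{j+1},D_j).$$
Conditioning does not increase entropy, so $2n^2\ge h_0\ge h_1\ge\dots\ge0$. Let $K=\lceil n^{2/3}\rceil$ and $e=2n^2/K$. Some $j\in\{0,m,\dots,(K-1)m\}$ then satisfies $h_j-h_{j+m}\le e$.

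Condition $\phi$ on the value of $D_{j+1}$, and form the quantities of Lemma 5.3 for this conditional distribution. We estimate their means over $D_{j+1}$. By the chain rule, the mean of $\iota$ is $h_{j+1}-h_{j+2}\le e$, and the mean of $\Delta$ is
$$\sum_{i=1}^m(h_{j+1}-h_{j+i})\le me.$$

For the remaining term, fix $D_j$, $x_{j+1}$ and a vector $x$. Apply (9) to $X=\phi_x$ and $Y=\phi_{x_{j+1}-x}$, whose sum is $\phi_{x_{j+1}}$, and then average. The vectors $x$ and $x_{j+1}-x$ are independent and uniform. So the three entropies in (9) each have mean $h_j$, and the mutual information has mean $h_j-h_{j+1}$. Thus $\mathbb E\,\delta(\phi_x)$ has mean at most $3e$.

Altogether $\theta$ has mean at most $5e\le10n^{4/3}$. The bound in Lemma 5.3 is increasing and concave in $\theta$, and $j+1\le Km$. Hence
$$\begin{aligned}\log|\mathcal Z|&\le2n^2(j+1)+\mathbf H(\phi\mid D_{j+1})\\&\le2n^2Km+n^3/3+Cn^{7/3}+Cn^2m\big(1+m^{1/2}n^{2/3}\big)\\&\le n^3/3+Cn^{8/3+3\varepsilon/2}.\end{aligned}$$
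As $\varepsilon$ was arbitrary, the theorem follows. ∎

## 6 Further work

We do not claim that the numbers 13 and 30 are best possible. The least $k$ for which there is a non-abelian simple nil-$k$ SAA lies between 4 and 13, and the least dimension of such an algebra, for any $k$, lies between 10 and 30. In particular, we do not know whether every nil-4 SAA is soluble. We also leave open whether the error term in Theorem 5.4 can be reduced to $O(n^2)$, as it can for nilpotent algebras.
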